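\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}{Open Problem}
\newtheorem*{yur}{Yurinskii's Coupling}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\dimp}{\dim_{\rm P}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title[Dynamical Random Walk in the Plane]{Dynamical Random Walk in the Plane:\\
The Optimal Rate of Escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Planar dynamical random walk has exceptional times at which it is
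transient. We determine how fast it can escape. There are times at
which the walk stays outside the disk of radius
$n^{1/2}\exp\{-(1+o(1))(\log n)^{1/2}\}$, and the constant $1$ cannot be
lowered. The times at which the best constant is $c\ge1$ have Hausdorff
dimension $1-c^{-2}$. The same holds for the slices of planar
Brownian sheet.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ bounded random vectors in $\R^2$ with
mean zero and invertible covariance. The steps of simple random walk
on $\mathbf{Z}^2$ are the main example. Give each vector its own
rate-one Poisson clock, and replace it by an independent copy whenever
that clock rings. If $\xi_i(s)$ is the value at time $s$, then the
\emph{dynamical random walk} is
\begin{equation}
 S_n(s):=\xi_1(s)+\cdots+\xi_n(s).
\end{equation}
Its Gaussian counterpart is the planar Brownian sheet $B$, whose two
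coordinates are independent and centered, with covariance
$\min(s,s')\min(t,t')$. We refer to $n\mapsto S_n(s)$ and
$t\mapsto B(s,t)$ as \emph{slices}.

A fixed slice is almost surely neighborhood recurrent. Benjamini,
H\"aggstr\"om, Peres, and Steif \cite{BHPS}, who introduced the model,
asked whether all slices of dynamical simple walk on $\mathbf{Z}^2$ are
recurrent at once. Hoffman \cite{Hoffman} proved that they are not. He
showed that the transient times have dimension one, and his method
produces times at which $|S_n(s)|\ge n^{1/2-o(1)}$. See also Amir and
Hoffman \cite{AH}. These works leave open the largest possible rate of
escape. In order to describe that rate, define
\begin{equation}\label{eq:R}
 \RR(s):=\limsup_{n\to\infty}
 \frac{\log\left(n^{1/2}/|S_n(s)|\right)}{(\log n)^{1/2}}.
\end{equation}
For the sheet, replace $n$ by $t$ and $S_n(s)$ by $B(s,t)$. The smaller
$\RR(s)$ is, the faster the slice escapes. For a fixed $s$ we have
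$\RR(s)=\infty$ a.s.

\begin{thm}\label{thm:main}
For both the dynamical walk and the Brownian sheet,
\begin{equation}
 \min_{s>0}\RR(s)=1\qquad\text{a.s.}
\end{equation}
Moreover, for every $c\ge1$,
\begin{equation}
 \dimh\{s>0:\ \RR(s)=c\}=1-\frac1{c^2}\qquad\text{a.s.}
\end{equation}
\end{thm}

\begin{rems}\begin{enumerate}
\item The closest earlier result that we know is due to Adelman, Burdzy,
and Pemantle \cite{ABP}, and concerns the planar projections of Brownian
motion in $\R^3$. Under regularity conditions on $g$, they show that
the path avoids some body of revolution of radius $z/g(z)$ at height
$z$ if $\int^\infty dz/(z\log^2g(z))<\infty$. They also show that it
avoids none if $\log g(z)$ is a small multiple of $(\log z)^{1/2}$.
Thus the scale in \eqref{eq:R} appears in their work. Their integral
diverges at this scale, and they obtain no critical constant.
\item A first-moment heuristic predicts the wrong constant. One slice
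stays outside the radius $t^{1/2}\exp\{-c(\log t)^{1/2}\}$ until time
$T$ with probability roughly $\exp\{-c^{-1}(\log T)^{1/2}\}$. About
$\exp\{2c(\log T)^{1/2}\}$ slices can be told apart at that resolution.
This suggests $2^{-1/2}$ in place of $1$.
\end{enumerate}\end{rems}

Next we ask which non-random sets of times contain a fast slice. Put
$\EE_c:=\{s:\ \RR(s)\le c\}$. Our notation for dimensions, Hausdorff
measures, and capacity is explained in Appendix \ref{app:dim}.

\begin{thm}\label{thm:F}
Let $c>0$, and let $F\subset(0,\infty)$ be non-random and compact. In
both models the following hold almost surely.
\begin{enumerate}
\item If $\dimp F<c^{-2}$, then $\EE_c\cap F=\varnothing$. Otherwise,
$\dimh(\EE_c\cap F)\le\dimp F-c^{-2}$.
\item If $\mathcal{H}_{1/c^2}(F)>0$, then $\EE_c\cap F\ne\varnothing$ and
$\dimh(\EE_c\cap F)\ge\dimh F-c^{-2}$.
\end{enumerate}
\end{thm}

In particular, $\inf_{s\in F}\RR(s)=(\dimh F)^{-1/2}$ a.s.\ whenever
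the two dimensions of $F$ agree. In $\R^d$ with $d\ge3$ the typical slice
is transient, and one looks for unusually \emph{slow} slices; see
Fukushima \cite{Fukushima}, K\^ono \cite{Kono}, and Khoshnevisan
\cite{Kh}. There a rare event must happen infinitely often. Here a
constraint must hold at all large $t$.

If we ask only for transience, then much smaller sets suffice.

\begin{thm}\label{thm:log}
Let $F\subset(0,\infty)$ be non-random and compact. If $F$ has positive
logarithmic capacity, then a.s.\ there is $s\in F$ with
$\lim_{t\to\infty}|B(s,t)|=\infty$. If $F$ has zero Hausdorff measure
in the gauge $1/\log(1/r)$, then a.s.\
$\liminf_{t\to\infty}|B(s,t)|=0$ for all $s\in F$.
\end{thm}

The proofs work with the \emph{depth} $\log(t^{1/2}/|B(s,t)|)$. Slices
that are $e^{-2\ell}$ apart look alike down to depth $\ell$. So no slice
can behave, at depths less than $\ell$, in a way whose probability is
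much below $e^{-2\ell}$. We average these constraints over $\ell$ with
weights for which It\^o's formula removes the dependence on the path.
The extremal case suggests a drift, and we use that drift to construct
fast slices. Constraints at intermediate scales play a similar role for
the late points of Dembo, Peres, Rosen, and Zeitouni \cite{DPRZ}.
Truncating a second moment at every scale is also a known device; see
\cite{Berestycki,DPRZ}.

Section \ref{sec:prelim} reduces both models to one stationary field.
Sections \ref{sec:cover} and \ref{sec:tilt} contain the two main
estimates. Theorems \ref{thm:main} and \ref{thm:F} are proved in Section
\ref{sec:proofs}, and Theorem \ref{thm:log} in Section \ref{sec:log}.
Section \ref{sec:open} lists some remaining questions.

We write $|\cdot|$ for the Euclidean norm. The letter $C$ stands for a
positive, finite constant that can vary from one appearance to the
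next, and $a\asymp b$ means $a/C\le b\le Ca$.

\section{Preliminary Reductions}\label{sec:prelim}

Define $Z_s(t):=e^{-s}B(e^{2s},t)$. Its coordinates have covariance
$e^{-|s-s'|}\min(t,t')$. Thus $Z$ is stationary in $s$, and each $Z_s$
is a standard planar Brownian motion.

The $\limsup$ in \eqref{eq:R} is unchanged if we apply an invertible
linear map to the path. It is also unchanged if we add an error that is
$O(t^{0.49})$. Indeed, if the $\limsup$ is less than $\infty$ for one of
the two paths, then that path has norm at least $t^{1/2-o(1)}$, so the
ratio of the norms tends to one. Proposition \ref{pr:strong} in Appendix
\ref{app:strong} couples the normalized walk to $Z$ with such an error,
uniformly for $s\in[0,1]$. Also, $s\mapsto e^{2s}$ is locally
bi-Lipschitz. By stationarity, it is therefore enough to prove our
theorems for $Z$, with $s\in[0,1]$ and $F\subseteq[0,1]$. From now on
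$\RR$ and $\EE_c$ refer to this setting.

Set
\begin{equation}
 U_s(u):=e^{-u/2}Z_s(e^u),\qquad X_s(u):=-\log|U_s(u)|,
\end{equation}
so that $\RR(s)=\limsup_{u\to\infty}X_s(u)/u^{1/2}$. Let $\F_u$ be the
augmented filtration generated by all the slices $U_s$ up to time $u$.
For fixed $s$ we have $dU_s=d\beta_s-\frac12U_s\,du$, where $\beta_s$ is
a planar $\F_u$-Brownian motion, and $U_s$ a.s.\ never vanishes. Since
$\log|z|$ is harmonic,
\begin{equation}\label{eq:X}
 dX_s=dN_s+\tfrac12\,du,\qquad d\qv{N_s}=e^{2X_s}\,du,
\end{equation}
where $N_s$ is a continuous local martingale.

\begin{lem}\label{lem:holder}
For each $\eta\in(0,\frac12)$ there is an a.s.\ finite $H$ such that, for
all $u\ge0$ and $s,s'\in[0,1]$,
\[
 |U_s(u)|\le H(1+u),\qquad |U_s(u)-U_{s'}(u)|\le H(1+u)|s-s'|^\eta.
\]
\end{lem}

\begin{proof}
By Kolmogorov's continuity theorem, the $\eta$-H\"older norm of $U$ on
$[0,1]\times[j,j+1]$ has finite mean. Its law does not depend on $j$.
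Apply the Borel--Cantelli lemma.
\end{proof}

\begin{lem}\label{lem:01}
Let $A$ be the intersection of $F$ with one of the sets $\EE_c$,
$\{\RR=c\}$, or $\{s:|Z_s(t)|\to\infty\}$. Then $\{A\ne\varnothing\}$ and
$\{\dimh A\ge\alpha\}$ have probability zero or one.
\end{lem}

\begin{proof}
The relation $s\in A$ is Borel in $(s,Z)$. Hence both events are analytic
[use Frostman's lemma for the second], and so they are measurable after
completion. The set $A$ is unchanged when $Z_s(t)$ is replaced by
$Z_s(t)-Z_s(t\wedge t_0)$, for any $t_0$. Since $Z$ has independent
increments in $t$, Kolmogorov's zero-one law applies.
\end{proof}

\section{A Covering Estimate}\label{sec:cover}

By an \emph{$r$-interval} we mean an interval $[jr,(j+1)r)$, where $j$ is
an integer and $0\le jr\le1$.

\begin{prop}\label{pr:cover}
Let $c>0$ and $0<\gamma<c^{-2}$. There exist $q>1$ and an integer $k$ with
the following property. For $0\le i\le k$ and $n\ge1$, put
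$r_{i,n}:=\exp(-2q^{i+2}n)$. Then there are random families
$\mathcal{I}_{i,n}$ of $r_{i,n}$-intervals such that:
\begin{enumerate}
\item Each $r_{i,n}$-interval belongs to $\mathcal{I}_{i,n}$ with
probability at most $Cr_{i,n}^\gamma$.
\item Almost surely, every $s\in[0,1]$ with $\RR(s)<c$ lies in a member of
$\bigcup_{i\le k}\mathcal{I}_{i,n}$ for all large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The weights.} Take $q>1$ with $\gamma q^6<c^{-2}$. Take
$v_0\ge1$ such that $y+qy^2/2\le q^2y^2/2$ for $y\ge cv_0^{1/2}$. Put
$v_1:=q^{2k}/c^2$, where $k$ is so large that
\begin{equation}\label{eq:k}
 \frac{\log(v_1/v_0)}{q^4c^2}>2\gamma q^2(1+k\log q).
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to one on $(-\infty,1]$, and equal
to zero on $[q,\infty)$. Define $\chi_i(y):=\chi(q^{-i}y)$ and
\[
 \lambda_i:=q^{-i}-q^{-i-1}\quad(0\le i<k),\qquad \lambda_k:=q^{-k},\qquad
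 \Lambda:=\sum_{i=0}^k\lambda_i\chi_i.
\]
Then
\begin{equation}\label{eq:weights}
 \sum_{i=0}^k\lambda_iq^i\le1+k\log q.
\end{equation}
We have $\Lambda=1$ on $(-\infty,1]$, and $\Lambda\ge q^{-j}$ on
$(q^{j-1},q^j]$ for $1\le j\le k$. Therefore $1/\Lambda(y)\le1+qy$ on
$[0,q^k]$. By the choice of $v_0$ and $v_1$, the function
\[
 h(v,y):=\frac{q^3c^2v}2-\int_0^y\frac{dz}{\Lambda(z)}
\]
is strictly positive on the compact set
$\Delta:=\{(v,y):v_0\le v\le v_1,\ 0\le y\le cv^{1/2}\}$.
Let $g$ be a smooth, compactly supported function on $\R^2$ that equals
$-1/(q\Lambda h)$ near $\Delta$. There is $\delta>0$ such that, on
$\Delta$,
\begin{equation}\label{eq:g}
 -\frac{\Lambda g}2\ge\frac1{q^4c^2v},\qquad
 \partial_y(\Lambda g)+\Lambda g^2
 =-\frac{q^{-1}-q^{-2}}{\Lambda h^2}\le-2\delta.
\end{equation}

\emph{Step 2: The families.} Put $g_i(v,y):=g(v,y)\chi_i(y)$ and
\[
 \Psi_i(u,x):=-\frac{g_i}{2n}
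 -\frac{e^{2x}}{2n^2}\left(\partial_yg_i+g_i^2\right),
\]
where $g_i$ and $\partial_yg_i$ are evaluated at $(u/n^2,x/n)$. This
vanishes for $x\ge q^{i+1}n$, and we set $\Psi_i(u,\infty):=0$. Define
\[
 \Gamma_i(s):=\int_{v_0n^2}^{v_1n^2}\Psi_i(u,X_s(u))\,du.
\]
The function $f_i(v,y):=\int_0^yg_i(v,z)\,dz$ and its derivatives are
bounded. Fix $s$, and apply It\^o's formula and \eqref{eq:X} to
$f_i(u/n^2,X_s(u)/n)$ on $[v_0n^2,v_1n^2]$. This gives
\[
 \left|\Gamma_i(s)-\int\frac{g_i}n\,dN_s
 +\frac12\int\frac{g_i^2}{n^2}\,d\qv{N_s}\right|\le C,
\]
with $C$ non-random and independent of $n$. A stochastic exponential has
mean at most one, so $\E e^{\Gamma_i(s)}\le C$. Let $\mathcal{I}_{i,n}$
consist of the $r_{i,n}$-intervals whose left endpoint $s$ satisfies
$\Gamma_i(s)\ge2\gamma q^{i+2}n$. Part (1) follows from Markov's
inequality.

\emph{Step 3: The covering.} In this step constants may be random. Use
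Lemma \ref{lem:holder} with $2\eta q>1$. Suppose that $\RR(s)<c$ and that
$n$ is large. Let $u\in[v_0n^2,v_1n^2]$ and $x:=X_s(u)$, so that
$x\le cu^{1/2}$. We claim that
\begin{equation}\label{eq:sum}
 \sum_i\lambda_i\Psi_i(u,x)\ge\frac n{q^4c^2u}
 +\frac{\delta e^{2x}}{n^2}-\frac{C\log n}{n^2}.
\end{equation}
If $x\ge0$, then $(u/n^2,x/n)\in\Delta$, and we use \eqref{eq:g} together
with $\sum_i\lambda_ig_i^2\le\Lambda g^2$. If $x<0$, then $e^{2x}\le1$,
and $|x|\le C\log n$ by Lemma \ref{lem:holder}. In that case we use the
first part of \eqref{eq:g} at $y=0$ and the Lipschitz continuity of
$\Lambda g$.

Let $s_i$ be the left endpoint of the $r_{i,n}$-interval that contains
$s$. For large $n$, Lemma \ref{lem:holder} gives
\[
 |U_s(u)-U_{s_i}(u)|\le n^{-3}\exp(-q^{i+1}n).
\]
So either $x$ and $X_{s_i}(u)$ are both at least $q^{i+1}n$, or they differ
by at most $2n^{-3}$. Since $|\partial_x\Psi_i|\le C(1+e^{2x})$, in both
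cases
\[
 |\Psi_i(u,X_{s_i}(u))-\Psi_i(u,x)|\le Cn^{-3}(1+e^{2x}).
\]
The last two terms of \eqref{eq:sum} absorb this error. Integrate over
$u$, and use \eqref{eq:k} and \eqref{eq:weights}, to see that for large
$n$,
\[
 \sum_i\lambda_i\Gamma_i(s_i)\ge\frac{n\log(v_1/v_0)}{q^4c^2}-C\log n
 >\sum_i\lambda_i\cdot2\gamma q^{i+2}n.
\]
Hence $\Gamma_i(s_i)\ge2\gamma q^{i+2}n$ for some $i$, which proves (2).
\end{proof}

\section{Moment Estimates for a Tilted Slice}\label{sec:tilt}

Fix $c\ge1$ and $\theta:=19/20$. For $x\ge1$ define
\begin{equation}
 \psi(x):=\frac{x-x^\theta}c,\qquad m(x):=\psi(x)^2,\qquad
 D(u,x):=u-m(x).
\end{equation}
Let $L=L(u)$ be the inverse function of $m$, and let $w=w(u):=u^{3/8}$.
Note that $L(u)\sim cu^{1/2}$, and that $(1-\theta)/c\le\psi'\le1/c$.
For large $u$ and $w\le x<L$ it follows that
\begin{equation}\label{eq:asymp}
 D(u,x)\asymp L(L-x),\qquad m'(x)\asymp x,\qquad w\asymp L^{3/4}.
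\end{equation}
We will keep the depth below $L$ by means of the drift
\begin{equation}
 b(u,x):=-\frac{m'(x)}{D(u,x)}\quad\text{if }w<x<L,\qquad
 b(u,x):=0\quad\text{if }x\le w.
\end{equation}

Fix $s$ and drop it from the notation. Let $u_0$ be a large integer and
$K$ a large number; both are chosen in Lemma \ref{lem:first}. Write $b$
for $b(u,X(u))$. For $1\le\ell\le\infty$ define
\[
 J^\ell(u):=\int_{u_0}^ub^2\one_{\{X\le\ell\}}\,d\qv N,\qquad
 M^\ell(u):=\exp\left\{\int_{u_0}^ub\one_{\{X\le\ell\}}\,dN
 -\frac{J^\ell(u)}2\right\}.
\]
These processes are used only up to the following stopping time $\zeta$.
If $|X(u_0)|>1$, then $\zeta:=u_0$. Otherwise $\zeta$ is the first
$u\ge u_0$ at which one of the following holds:
\begin{enumerate}
\item[(a)] $X(u)\le-\log u$;
\item[(b)] $X(u)\ge L(u-u^{-1})$;
\item[(c)] $J^\infty(u)-J^\infty(k)\ge k^{1/4}$, where $k\ge u_0$ is the
integer with $k<u\le k+1$;
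\item[(d)] $\log M^\ell(u)\ge K+(2\ell-\ell^\theta)/c^2$ for some
$\ell\in\{j^{10}:j\ge1\}$.
\end{enumerate}
Before $\zeta$, whenever $X>w$, we have $D\ge u^{-1}$ and
\begin{equation}\label{eq:b}
 u^{-1}\le|b|\le u^2.
\end{equation}
At such times $du=e^{-2X}b^{-2}\,dJ^\infty\le u^2e^{-2w}\,dJ^\infty$.
Because of (c), for every $p\ge0$ there is a non-random $C_p$ with
\begin{equation}\label{eq:time}
 \int_{u_0}^\zeta u^p\one_{\{X>w\}}\,du\le C_p.
\end{equation}
For $T>u_0$ define
\begin{equation}
 Y_T(s):=M^\infty(T)\one_{\{\zeta>T\}}.
\end{equation}
All slices have the same law. We can therefore take $Y_T(s)$ to be one
fixed Borel function of the path $U_s$, which vanishes unless $X_s\le L$
on $[u_0,T]$. In particular, it is jointly measurable.

\begin{lem}\label{lem:first}
We can choose $u_0$ and $K$ so that $\inf_{T>u_0}\E Y_T(s)>0$.
\end{lem}

\begin{proof}
Constants in this proof do not depend on $T$, $K$, $\ell$, or the large
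integer $u_0$. Put $\tau:=T\wedge\zeta$. Since $J^\infty(\tau)$ is bounded,
\[
 d\Q:=M^\infty(\tau)\,d\P(\,\cdot\mid|X(u_0)|\le1)
\]
is a probability measure. It is enough to show that $\Q\{\zeta>T\}\ge1/2$.
By Girsanov's theorem, $\tilde N:=N-\int b\,d\qv N$, stopped at $\tau$, is
a $\Q$-martingale with bounded bracket $\qv N$. Up to time $\tau$,
\begin{equation}\label{eq:ito}
 d\phi(u,X)=\phi_x\,d\tilde N+\left(\phi_u+\tfrac12\phi_x\right)du
 +\left(\tfrac12\phi_{xx}+b\phi_x\right)d\qv N
\end{equation}
whenever $\phi$ and $\phi_x$ are locally Lipschitz on $\{x<L(u)\}$. This
follows from the smooth case by mollification, because $\Q\ll\P$ and
$X(u)$ has a density. We bound the $\Q$-probability that each of
(a)--(d) holds at time $\tau$.

\emph{Condition (a).} Since $b=0$ when $|U|\ge1$, the drift of
$(|U|-1)_+^3$ is the same under $\Q$ as under $\P$. That drift is bounded
above. By optional stopping, the $\Q$-probability that $|U|$ reaches $2^i$
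during $[u_0,\tau\wedge2^{i+1}]$ is at most $C2^{-2i}$. Summing over
$2^{i+1}>u_0$ shows that (a) has probability at most $Cu_0^{-2}$.

\emph{Condition (b).} Let $G(u,x):=\int_0^xD(u,y\vee w)^{-2}\,dy$. Then
$\frac12G_{xx}+bG_x=0$. Before $\tau$, the quantity $|G_u|+|G_x|$ is at
most $Cu^{-2}$ when $X\le w$, and at most a fixed power of $u$ otherwise.
So \eqref{eq:time} and \eqref{eq:ito} give $\E_\Q G(\tau,X(\tau))\le C$.
We always have $G(\tau,X(\tau))\ge-1$. If (b) holds at $\tau$, then
$L-X\asymp\tau^{-3/2}$, and \eqref{eq:asymp} gives
$G(\tau,X(\tau))\ge\tau^{1/2}/C$. Thus (b) has probability at most
$Cu_0^{-1/2}$.

\emph{A formula for $J^\ell$.} Define $\phi$ by $\phi(u,0):=0$ and
\[
 \phi_x(u,x):=-\frac1{D(u,x\vee w)^2}
 \int_{x\vee w}^Lm'(z)^2\one_{\{z\le\ell\}}\,dz.
\]
Differentiation shows that
$\frac12\phi_{xx}+b\phi_x=\frac12b^2\one_{\{x\le\ell\}}$ a.e. For $x\le w$
we have $\phi(u,x)=-a(u)x$, where $a(u):=-\phi_x(u,0)$ satisfies
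\begin{equation}\label{eq:a}
 0\le a(u)\le C(L\wedge\ell)^3u^{-2},\qquad|a'(u)|\le Cu^{-3/2}.
\end{equation}
For $w<x<L$, \eqref{eq:asymp} gives
$|\phi_x|\le C(L\wedge\ell)D^{-1}\one_{\{x\le\ell\}}$. Consequently,
\begin{equation}\label{eq:phix}
 |\phi_x|\le\frac C{L-x},\qquad
 |\phi_x|\le C\ell^{1/4}|b|\one_{\{x\le\ell\}}\qquad(w<x<L).
\end{equation}
The first bound and \eqref{eq:a} show that $|\phi(u,X(u))|\le C\log u$ up
to $\tau$. Also, $|\phi_u+\frac12(\phi_x+a)|$ is at most $Cu^{-9/8}$ when
$X\le w$, and at most a fixed power of $u$ otherwise. Its integral over
$[u_0,\tau]$ is bounded, by \eqref{eq:time}. Therefore \eqref{eq:ito}
yields
\begin{equation}\label{eq:J}
 \frac{J^\ell(u)}2=\frac12\int_{u_0}^ua(v)\,dv
 -\int_{u_0}^u\phi_x\,d\tilde N+O(\log u)\qquad(u\le\tau),
\end{equation}
with a non-random implied constant. If $\ell<\infty$, then the error is
also $O(\log2\ell)$, because $\phi(u,\cdot)=0$ for $u\ge\ell^{8/3}$.

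\emph{Condition (c).} Take $\ell=\infty$ in \eqref{eq:J}. For every
stopping time $\sigma$ with values in $[k,k+1]$,
\[
 \E_\Q\left[J^\infty(\tau\wedge(k+1))-J^\infty(\tau\wedge\sigma)
 \mid\F_\sigma\right]\le C_0\log k.
\]
So each further increase of $2C_0\log k$ within $[k,k+1]$ has conditional
probability at most $1/2$. Thus (c) has probability at most
\[
 \sum_{k\ge u_0}2^{-\lfloor k^{1/4}/(2C_0\log k)\rfloor}.
\]
We now fix $u_0$ so large that (a), (b), and (c) have total probability
at most $1/4$.

\emph{Condition (d).} Let $\ell<\infty$. We have
$D(u,w)^{-2}\le(1+Cu^{-1/4})u^{-2}$ and
$(m')^2/m=4(\psi')^2\le4\psi'/c$. By Fubini's theorem,
\begin{equation}\label{eq:cost}\begin{split}
 \frac12\int_{u_0}^\infty a(u)\,du
 &\le\frac12\int_1^\ell m'(z)^2\int_{m(z)\vee u_0}^\infty
 \frac{1+Cu^{-1/4}}{u^2}\,du\,dz\\
 &\le\frac{2(\ell-\ell^\theta)}{c^2}+C\ell^{1/2}.
\end{split}\end{equation}
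Since $\log M^\ell=\int b\one_{\{X\le\ell\}}\,d\tilde N+J^\ell/2$, it
follows from \eqref{eq:J} that up to $\tau$,
\begin{equation}\label{eq:logM}
 \log M^\ell\le\frac{2(\ell-\ell^\theta)}{c^2}+C\ell^{1/2}+\Theta,\qquad
 \Theta:=\int\left(b\one_{\{X\le\ell\}}-\phi_x\right)d\tilde N.
\end{equation}
We claim that $\E_\Q\qv\Theta_\tau\le C\ell^{3/2}$. By \eqref{eq:J} and
\eqref{eq:cost}, $\E_\Q J^\ell(\tau)\le C\ell$. Hence, by \eqref{eq:phix},
the times at which $X>w$ contribute at most $C\ell^{3/2}$. For the other
times, apply \eqref{eq:ito} on $[k,k+1]$ to $(w(k+1)-x)_+^2$. Both $b$ and
the derivative of this function are non-positive, and so
\[
 \E_\Q\int_k^{k+1}\one_{\{u<\tau,\,X\le w\}}\,d\qv N\le Ck^{3/4}.
\]
By \eqref{eq:a}, these times contribute at most
$C\sum_kk^{3/4}\min(k^{-1},\ell^6k^{-4})\le C\ell^{3/2}$. This proves the
claim.

For large $K$, \eqref{eq:logM} and Doob's inequality now bound the
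probability of (d) by
\[
 C\sum_{\ell\in\{j^{10}:\,j\ge1\}}\frac{\ell^{3/2}}{(K+\ell^\theta)^2}
 =C\sum_{j\ge1}\frac{j^{15}}{(K+j^{19/2})^2}.
\]
This is less than $1/4$ when $K$ is large enough.
\end{proof}

From now on $u_0$ and $K$ are fixed, and constants may depend on them.

\begin{lem}\label{lem:second}
For all $T>u_0$ and all $s,s'\in[0,1]$ with $\delta:=|s-s'|>0$,
\begin{equation}
 \E\left[Y_T(s)Y_T(s')\right]\le
 \frac C{\delta^{1/c^2}\log^2(e/\delta)}.
\end{equation}
\end{lem}

\begin{proof}
In this proof a prime marks an object that belongs to the slice $s'$. Put
$\ell:=\frac12\log(1/\delta)$. Let $\ell_*:=j^{10}$, where $j\ge1$ is the
least integer with $j^{10}-j^9\ge\ell$. Then
$\ell\le\ell_*\le\ell+C(1+\ell^{9/10})$. Define the martingales
\[
 I:=\int b\,dN,\qquad I':=\int b'\one_{\{X'>\ell_*\}}\,dN',
\]
both started at $u_0$ and stopped at $T\wedge\zeta\wedge\zeta'$. Write
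$\mathsf{e}(I):=\exp(I-\qv I/2)$. Before the stopping time,
$(M^\infty)'=(M^{\ell_*})'\,\mathsf{e}(I')$. Condition (d) for the slice
$s'$ therefore gives
\[
 Y_T(s)Y_T(s')\le
 \exp\left\{K+\frac{2\ell_*-\ell_*^\theta}{c^2}\right\}
 \mathsf{e}(I)_T\,\mathsf{e}(I')_T.
\]
Because $\theta>9/10$, the first factor is at most
$C\delta^{-1/c^2}\log^{-2}(e/\delta)$. Moreover,
$\mathsf{e}(I)\mathsf{e}(I')=\mathsf{e}(I+I')\exp\qv{I,I'}$. The brackets
are bounded, so $d\hat\Q:=\mathsf{e}(I+I')_T\,d\P$ is a probability
measure. It remains to prove that
\begin{equation}\label{eq:goal}
 \E_{\hat\Q}\exp\qv{I,I'}_T\le C.
\end{equation}

For integers $k\ge u_0$ let $\epsilon_k:=\exp(-k^{1/3}/2)$, and consider
the event
\[
 \mathbf{A}_k:=\left\{\min(X(u),X'(u))\ge\ell+\tfrac12k^{1/3}
 \text{ for some }u\in[k,k+1]\right\}.
\]
By (c) and the Kunita--Watanabe inequality, the increment of $\qv{I,I'}$
over $[k,k+1]$ is always at most $k^{1/4}$. Off $\mathbf{A}_k$ it is much
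smaller. Indeed, wherever the integrand of $I'$ is non-zero we have
$X'>\ell_*\vee w$. Since $x-x^{9/10}$ increases on $[1,\infty)$, this
implies that
\[
 X'-\ell\ge(X')^{9/10}\ge k^{1/3}.
\]
Off $\mathbf{A}_k$ we then have $e^{X-X'}\le\epsilon_k$, and \eqref{eq:b}
gives
\[
 |d\qv{I,I'}|\le|bb'|e^{X+X'}\one_{\{X'>\ell_*\}}\,du
 \le(k+1)^3\epsilon_k\,d\qv{I'}.
\]
Since $\sum_k(k+1)^3k^{1/4}\epsilon_k<\infty$, we conclude that
\begin{equation}\label{eq:cross}
 \qv{I,I'}_T\le C+\sum_{k\ge u_0}k^{1/4}\one_{\mathbf{A}_k}.
\end{equation}

Write $U'=e^{-\delta}U+(1-e^{-2\delta})^{1/2}V$. Then $(U,V)$ is a standard
four-dimensional Ornstein--Uhlenbeck process in the filtration $\F_u$.
On $\mathbf{A}_k$ there is a time in $[k,k+1]$ at which $|U|$ and $|U'|$
are both at most $\delta^{1/2}\epsilon_k$. At that time
$|(U,V)|\le C\epsilon_k$. Given $\F_{k-1}$, the vector $(U,V)(k)$ has a
density bounded by an absolute constant. Also, Brownian motion in $\R^4$,
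started at $z$, hits the centered ball of radius $r$ with probability at
most $r^2/|z|^2$. Hence $\P(\mathbf{A}_k\mid\F_{k-1})\le C\epsilon_k^2$.

The bracket of $I+I'$ grows by at most $8k^{1/4}$ on $[k-1,k+1]$. So the
ratio $\mathsf{e}(I+I')_{k+1}/\mathsf{e}(I+I')_{k-1}$ has conditional
second moment at most $\exp(8k^{1/4})$ under $\P$. By the Cauchy--Schwarz
inequality,
\[
 \hat\Q(\mathbf{A}_k\mid\F_{k-1})\le C\epsilon_k\exp(4k^{1/4}).
\]
Since $\mathbf{A}_k\in\F_{k+1}$, successive conditioning yields
\[
 \E_{\hat\Q}\exp\Big\{2\sum_{k\text{ even}}k^{1/4}\one_{\mathbf{A}_k}\Big\}
 \le\prod_k\left(1+C\epsilon_k\exp(6k^{1/4})\right)<\infty.
\]
The same bound holds for odd $k$. One more use of the Cauchy--Schwarz
inequality, together with \eqref{eq:cross}, proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:F}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:F} (The Upper Bound)]
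Let $d>\dimp F$ and $0<\gamma<c^{-2}$. Take $c_1>c$ with
$\gamma<c_1^{-2}$, and apply Proposition \ref{pr:cover} to $c_1$. We can
cover $F$ by countably many subsets $A$ of upper Minkowski dimension less
than $d$. [Packing dimension enters in the same way in \cite{Kh}.] Each
$A$ meets at most $Cr^{-d}$ of the $r$-intervals. Thus, if $\alpha\ge0$
and $\alpha>d-\gamma$, then
\[
 \E\sum_{n\ge1}\sum_{i\le k}\
 \sum_{I\in\mathcal{I}_{i,n}:\,I\cap A\ne\varnothing}r_{i,n}^\alpha
 \le C\sum_{n\ge1}\sum_{i\le k}r_{i,n}^{\alpha+\gamma-d}<\infty.
\]
For every $n_0$, the intervals in this sum with $n\ge n_0$ cover
$\EE_c\cap A$. Hence $\dimh(\EE_c\cap A)\le\alpha$ a.s. If $d<\gamma$, then
we may take $\alpha=0$. In that case only finitely many intervals occur,
and $\EE_c\cap A$ is empty. Let $d\downarrow\dimp F$ and
$\gamma\uparrow c^{-2}$ to obtain (1).
\end{proof}

\begin{prop}\label{pr:energy}
Suppose that $c\ge1$, $\alpha\ge0$, and $\mathcal{H}_{\alpha+1/c^2}(F)>0$.
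Then, with positive probability, $\EE_c\cap F$ carries a non-zero measure
$\nu$ such that
\[
 \mathrm{En}_\alpha(\nu):=\iint|s-s'|^{-\alpha}\,\nu(ds)\,\nu(ds')<\infty.
\]
\end{prop}

\begin{proof}
Frostman's lemma provides a probability measure $\mu$ on $F$ that gives
mass at most $Cr^{\alpha+1/c^2}$ to each interval of length $r$. Define
$\nu_T(ds):=Y_T(s)\,\mu(ds)$ for integers $T>u_0$. By Lemma
\ref{lem:first}, $\E\nu_T(F)\ge1/C$. By Lemma \ref{lem:second}, summed over
dyadic distances,
\[
 \E\left[\nu_T(F)^2\right]\le\E\left[\mathrm{En}_\alpha(\nu_T)\right]
 \le C\sum_{j\ge1}j^{-2}.
\]
The Paley--Zygmund and Markov inequalities yield a constant $C_1$ such
that, for every $T$,
\[
 \P\left\{\nu_T(F)\ge1/C_1,\ \mathrm{En}_\alpha(\nu_T)\le C_1\right\}
 \ge1/C_1.
\]
With probability at least $1/C_1$, infinitely many of these events occur.
Let $\nu$ be a weak limit point of the corresponding measures. It is
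non-zero, and its energy is finite by lower semicontinuity. The sets
$\{s\in F:X_s\le L\text{ on }[u_0,T]\}$ are closed, decrease in $T$, and
carry $\nu_T$. So $\nu$ is carried by their intersection. That
intersection lies in $\EE_c$, because $L(u)\sim cu^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F} (The Lower Bound)]
The hypothesis of (2) forces $c\ge1$. Apply Proposition \ref{pr:energy}
with $\alpha=0$, and with every positive $\alpha<\dimh F-c^{-2}$. Lemma
\ref{lem:01} turns positive probability into probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F=[0,1]$ in Theorem \ref{thm:F}. Almost surely, $\EE_c$ is empty for
all rational $c<1$, while $\EE_1$ is non-empty and has dimension zero.
This proves the first assertion and the case $c=1$ of the second.

Now let $c>1$ and $\alpha:=1-c^{-2}$. We know that $\dimh\EE_c\le\alpha$,
and that $\dimh\EE_{c'}<\alpha$ for all rational $c'<c$. The measure $\nu$
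of Proposition \ref{pr:energy} gives no mass to these smaller sets. It is
therefore carried by $\{\RR=c\}$. Hence $\dimh\{\RR=c\}\ge\alpha$ with
positive probability, and Lemma \ref{lem:01} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

Say that $s$ is \emph{alive} at time $t\ge1$ if $|Z_s|>1$ on $[1,t]$. Put
$W_t(s):=\log|Z_s(t)|$ if $s$ is alive at $t$, and $W_t(s):=0$ otherwise.
This is a non-negative, square-integrable martingale with positive mean.

\begin{lem}\label{lem:W}
Let $s,s'\in[0,1]$, $\delta:=|s-s'|>0$, and $\lambda:=2+\log(1/\delta)$.
Then $\E[W_t(s)W_t(s')]\le C\lambda$ for all $t\ge1$.
\end{lem}

\begin{proof}
Let $f(u):=\sup_{1\le t\le e^u}\E[W_t(s)W_t(s')]$. Splitting according to
whether $W_t\le1+\log t$ shows that $\E[W_t^2]\le C(1+\log t)$. Therefore
$f(\lambda)\le C\lambda$.

Let $\mathbf{g}$ and $\mathbf{g}'$ be independent standard normal vectors
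in $\R^2$, and let $\rho:=e^{-\delta}$. Uniformly in $a,a'\in\R^2$,
\[
 \E\frac1{|a+\mathbf{g}|\,|a'+\rho\mathbf{g}+(1-\rho^2)^{1/2}\mathbf{g}'|}
 \le\E\frac C{|a+\mathbf{g}|\,(|a'+\rho\mathbf{g}|+\delta^{1/2})}
 \le C\lambda.
\]
For the last step, the event $|a+\mathbf{g}|\le\delta^{1/2}$ contributes
$O(1)$, and the Cauchy--Schwarz inequality handles its complement. By
scaling, the conditional mean of $|Z_s(t)|^{-1}|Z_{s'}(t)|^{-1}$, given the
past at time $t/e$, is at most $C\lambda/t$.

The bracket of $W(s)$ and $W(s')$ grows at rate at most
$|Z_s|^{-1}|Z_{s'}|^{-1}$, and only while both are alive. Also,
$\P\{|Z_s(e^v)|\le e^{v/4}\}\le Ce^{-v/2}$. So both are alive at time $e^v$
with probability at most $16f(v)v^{-2}+Ce^{-v/2}$. Together these bounds
give
\[
 f(u)\le C\lambda+C\lambda\int_\lambda^u\frac{f(v)}{v^2}\,dv
 \qquad(u\ge\lambda).
\]
Gronwall's lemma finishes the proof.
\end{proof}

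\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\mu$ be a probability measure on $F$ with finite logarithmic energy.
By Lemma \ref{lem:W}, the measures $W_t(s)\,\mu(ds)$ form an $L^2$-bounded
martingale. They converge weakly a.s.\ to a measure $\nu$ with
$\E\nu(F)>0$. For $R>1$ and $1<t_1<t_2$, the set
\[
 O:=\{s:\ |Z_s(t)|<R\text{ for some }t\in(t_1,t_2)\}
\]
is open. Fatou's lemma and optional stopping give
\[
 \E\nu(O)\le\P\{0\text{ is alive at }t_1\}\log R.
\]
Let $t_2\to\infty$ and then $t_1\to\infty$. The right side tends to zero
by recurrence. Thus $|Z_s(t)|\to\infty$ for $\nu$-almost every $s$, and
Lemma \ref{lem:01} gives the first assertion.

For the second, fix $\epsilon,t_0>0$ and an interval
$[a,a+r]\subseteq[0,1]$ with $r$ small. By scaling in $t$ and Kolmogorov's
continuity theorem,
\[
 \E\sup_{a\le s\le a+r}\ \sup_{t\le r^{-1/2}}|Z_s(t)-Z_a(t)|\le Cr^{1/8}.
\]
The probability that $|Z_a|\ge\epsilon$ on $[t_0,r^{-1/2}]$ is at most
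$C/\log(1/r)$; see Spitzer \cite{Spitzer}. So the probability that some
$s\in[a,a+r]$ has $|Z_s|\ge2\epsilon$ on $[t_0,\infty)$ is also at most
$C/\log(1/r)$. Sum this over covers of $F$ for which
$\sum_i1/\log(1/r_i)$ is arbitrarily small. Then let $\epsilon$ and $t_0$
range over the positive rationals.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection{The Second-Order Term}
The exponent $\theta$ in Section \ref{sec:tilt} was chosen for
convenience, and Section \ref{sec:cover} gives no rate.

\begin{pbm}
Find the order of the $o(1)$ term in the optimal radius
$n^{1/2}\exp\{-(1+o(1))(\log n)^{1/2}\}$.
\end{pbm}

\subsection{Irregular Sets of Times}
Theorem \ref{thm:F} places $\inf_{s\in F}\RR(s)$ between
$(\dimp F)^{-1/2}$ and $(\dimh F)^{-1/2}$.

\begin{pbm}
Compute this infimum when the two dimensions differ.
\end{pbm}

Theorem \ref{thm:log} leaves a gap between capacity and Hausdorff measure.

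\begin{pbm}
Can a compact set of zero logarithmic capacity contain a transient slice?
\end{pbm}

\appendix
\section{Dimension and Energy}\label{app:dim}

The facts in this appendix can be found in Mattila
\cite[Chapters 4, 5, and 8]{Mattila}. We write $\mathcal{H}_\alpha$ for
$\alpha$-dimensional Hausdorff measure, and $\dimh$ for Hausdorff
dimension. The packing dimension $\dimp F$ is the infimum of all $d$ such
that $F$ is a countable union of bounded sets of upper Minkowski dimension
at most $d$.

Frostman's lemma states that a Borel set $F\subset\R$ has
$\mathcal{H}_\alpha(F)>0$ if and only if it carries a probability measure
that gives mass at most $Cr^\alpha$ to every interval of length $r$. If
$\alpha>0$ and $\mathrm{En}_\alpha(\nu)<\infty$, then $\nu$ vanishes on
Borel sets of Hausdorff dimension less than $\alpha$. A compact set has
positive logarithmic capacity if it carries a probability measure $\mu$
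with $\iint\log^+(1/|s-s'|)\,\mu(ds)\,\mu(ds')<\infty$.

\section{A Strong Approximation}\label{app:strong}

Khoshnevisan, Levin, and M\'endez-Hern\'andez \cite{KLM} proved a weak
invariance principle for dynamical walks. We need an almost-sure version
with a power saving. We obtain it by the blocking method of Berkes and
Philipp \cite{BP} and the following result \cite[Chapter 10]{Pollard}.

\begin{yur}
Let $\eta_1,\ldots,\eta_m$ be independent, centered vectors in $\R^d$. Let
$a>0$ and $\kappa:=d\,a^{-3}\sum_i\E|\eta_i|^3<\infty$. Then $\sum_i\eta_i$
can be coupled with a centered Gaussian vector of the same covariance, so
that their distance exceeds $3a$ with probability at most
$C\kappa(1+|\log\kappa|/d)$. Here $C$ is an absolute constant.
\end{yur}

\begin{prop}\label{pr:strong}
Suppose that $\xi_1$ is bounded and centered, with identity covariance.
Then $S$ and $Z$ can be constructed on one probability space so that
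\[
 \sup_{0\le s\le1}\left|S_{\lfloor t\rfloor}(s)-Z_s(t)\right|
 =O(t^{0.49})\qquad\text{a.s., as }t\to\infty.
\]
\end{prop}

\begin{proof}
We first show that, for each integer $m$, there is a coupling on
$[0,1]\times[0,m]$ such that
\begin{equation}\label{eq:block}\begin{split}
 \sup_s|S_m(s)-Z_s(m)|&\le Cm^{0.46},\\
 \sup_s\sup_{t\le m}\left(|S_{\lfloor t\rfloor}(s)|+|Z_s(t)|\right)
 &\le Cm^{0.51},
\end{split}\end{equation}
except on an event of probability $O(m^{-0.1})$.

Take a regular grid in $[0,1]$ of mesh $1/\lceil m^{0.1}\rceil$. The values
of $S_m(\cdot)$ and $Z_\cdot(m)$ on the grid have the same covariance.
Apply Yurinskii's coupling with $d\asymp m^{0.1}$ and $a=m^{0.46}$. Since
$\kappa\le Cmd^{5/2}a^{-3}\le Cm^{-0.13}$, the first bound of
\eqref{eq:block} holds on the grid with the required probability. Complete
both fields according to their conditional laws.

By scaling, $m^{-1/2}Z_s(mt)$ has the law of $Z_s(t)$. Its
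$0.45$-H\"older norm on $[0,1]^2$ has moments of all orders, so it is at
most $m^{0.005}$ except with probability $O(1/m)$. In that case
$Z_\cdot(m)$ oscillates by at most $m^{0.46}$ between grid points, and the
second bound holds for $Z$.

For the walk, use a finer grid of mesh $m^{-4}$. Except with probability
$O(m^{-2})$, no cell of this grid contains more than one ring of the first
$m$ clocks. Then each $S_n$ with $n\le m$ changes by $O(1)$ in each cell.
If $|s-s'|\le m^{-0.1}$, then $S_m(s)-S_m(s')$ is a sum of independent,
bounded, centered vectors with total variance $O(m^{0.9})$. By Bernstein's
inequality, its norm exceeds $m^{0.46}$ with probability at most
$C\exp(-m^{0.02}/C)$. The same bound holds for
$\P\{|S_n(s)|>m^{0.51}\}$ when $n\le m$. A union bound over the two grids
and over $n$ proves \eqref{eq:block}.

Now split the $t$-axis at the points $j^{20}$. The increments of each
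field over different blocks are independent. Couple them block by block
as above, with $m\asymp j^{19}$. The exceptional probabilities are
$O(j^{-1.9})$, and hence summable. By the Borel--Cantelli lemma, the error
for $j^{20}\le t\le(j+1)^{20}$ is a.s.
\[
 O\Big(j^{19\times0.51}+\sum_{i\le j}i^{19\times0.46}\Big)
 =O(j^{9.74})=O(t^{0.49}).\qedhere
\]
\end{proof}

\end{document}
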